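\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\riid}{\rho^{\mathrm{iid}}}
\newcommand{\rmart}{\rho^{\mathrm{mart}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}{Assumption}

\title{Mean Estimation under Martingale Dependence\\ in Arbitrary Normed Spaces}
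\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much harder it is to estimate a mean from martingale-dependent observations than from independent ones. We prove that the loss is at most polylogarithmic in the dimension, for every norm on $\R^d$, every convex class of distributions, and every confidence level. If $k$ i.i.d.\ observations determine the mean to within $\eps$, then $O(k\log^4 d)$ martingale-dependent observations determine it to within $O(\eps\log^2 d)$. A polylogarithmic loss is necessary, and for the Euclidean norm we find the trade-off between sample size and accuracy up to constants. As an application, we obtain time-uniform bounds for heavy-tailed means in any norm. Up to logarithmic factors, they involve Rademacher type in place of smoothness, and their confidence term involves only the weak $p$th moment. Averaging cannot achieve this: there are norms in which the sample mean, and every bound based on smoothness, is worse by a power of $d$.
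\end{abstract}

\section{Introduction}

Data collected sequentially are seldom independent. A standard weakening of independence asks only that each observation have the same mean $\mu$ given the past. Its conditional distribution may otherwise react to everything that has happened. This assumption, called martingale dependence, underlies much of time-uniform inference~\cite{howard}. For real-valued observations it costs essentially nothing.

For vectors, the known results depend on the norm. Whitehouse, Chugg, Martinez-Taboada and Ramdas~\cite{wcmr} estimate a heavy-tailed mean under martingale dependence in $(2,\beta)$-smooth Banach spaces, with error proportional to $\beta$. They leave open what happens in other spaces. Independent data need no smoothness: the relevant quantity is Rademacher type, and good estimators exist for general norms~\cite{lm}. For the sample mean, the gap between these two theories is real. It converges at a polynomial rate on all bounded martingale differences only if the space has an equivalent uniformly smooth norm~\cite{pisier}, and some spaces of type $2$ have no such norm~\cite{james,px}.

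Does this gap belong to the statistical problem, or only to averaging? We show that in dimension $d$ it belongs to averaging, up to powers of $\log d$.

\subsection{Our Contributions}

Write $\riid_k(\delta)$ and $\rmart_n(\delta)$ for the smallest error achievable with probability $1-\delta$ from $k$ i.i.d.\ observations and from $n$ martingale-dependent observations. For $d\ge2$, our main result implies
\[
\rmart_{n}(\delta)\le C\log^2(d)\,\riid_k(\delta)\qquad\text{whenever}\qquad n\ge Ck\log^4 d,
\]
where $C$ is an absolute constant. In more detail:
\begin{enumerate}
\item The comparison holds for every norm and every convex model, and it uses the i.i.d.\ estimator as a black box (Theorem~\ref{thm:main}). As far as we know, the best general comparison available until now multiplies the sample size by $d$.
\item The loss cannot be removed (Theorem~\ref{thm:lower}). In the Euclidean norm, multiplying the sample size by $\Lambda\in[\log^3d,d]$ leaves a worst-case loss in accuracy of order exactly $\sqrt{\log d/\log\Lambda}$.
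\item Heavy-tailed means can be estimated in any norm at the i.i.d.\ rate, up to logarithmic factors and uniformly over time (Section~\ref{sec:lil}). The bound separates the strong and weak moments, in the form proposed in~\cite[Section~6]{wcmr}.
\item The gain over averaging can be polynomial. In a space of dimension $O(n^4)$, we obtain error $n^{-1/4+o(1)}$ while the sample mean has error at least $1/4$ (Section~\ref{sec:comparison}).
\end{enumerate}
Our estimator comes from a minimax argument, and we make no claim of computational efficiency. Our bounds also depend on $d$, so they do not improve on dimension-free bounds in spaces such as Hilbert spaces, where smoothness and type agree.

\subsection{Related Work on Estimation from Dependent Data}

For independent observations, heavy-tailed mean estimation in general norms has been studied through the geometric median~\cite{minsker}, directional medians of means~\cite{lm}, and chaining~\cite{bm}. See~\cite{achlz} for recent work on $\ell_p$ norms. For martingales, guarantees rest on smoothness~\cite{pinelis,wcmr} or on sequential complexities~\cite{rs}. These quantities control the sample mean, so they cannot give the result of Section~\ref{sec:comparison}.

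Estimation of one linear functional over a convex model reduces to testing between two convex sets~\cite{dl,jn}. Such tests remain valid when the distributions are chosen adaptively; see Brand\~ao, Harrow, Lee and Peres~\cite{bhlp}. A union bound over $e^{O(d)}$ directions then gives the comparison with a factor $d$ mentioned above. Closest in spirit to our theorem is the equivalence of adaptive and oblivious adversaries due to Blanc and Valiant~\cite{bv}. It concerns the corruption of an i.i.d.\ sample, and its overhead is polynomial in the sample size and in the logarithm of the size of the sample space.

Our proof borrows several devices. Choosing a time at which little information is revealed is the idea behind correlation rounding~\cite{rt}. Redrawing an observation from its conditional law is the idea behind tangent sequences~\cite{kw}. Comparing a norm with a Euclidean one at logarithmic cost has precedents in~\cite{naor}. The lower bound uses Shamir's secret sharing~\cite{shamir} with the cheater-detection code of~\cite{cps}.

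\subsection{Preliminaries}

Fix a norm $\|\cdot\|$ on $\R^d$. Observations take values in a countable set $\calX$. No bound depends on $\calX$, and Section~\ref{sec:lil} handles $\R^d$-valued observations by rounding.

\begin{ass}\label{ass:convex}
The model $\calM$ is a nonempty convex set of pairs $(Q,\mu)$, where $Q$ is a distribution on $\calX$ and $\mu\in\R^d$.
\end{ass}

The basic example pairs each member of a convex class of distributions with its mean. Convex classes include those defined by bounds on the support, bounds on raw moments, or convex constraints on the mean. One may also pair $Q$ with any other linear functional, such as its matrix of second moments, or allow $Q$ to be a contaminated version of a law with mean $\mu$.

An \emph{$\calM$-process with parameter $\mu$} is a sequence $(X_t)_{t\ge1}$, adapted to some filtration $(\calF_t)$, such that the conditional law $Q_t$ of $X_t$ given $\calF_{t-1}$ satisfies $(Q_t,\mu)\in\calM$ almost surely. We let $\rmart_n(\delta)$ be the infimum of the $\eps$ for which some estimator satisfies
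\[
\P\big(\|\wh\mu(X_1,\dots,X_n)-\mu\|>\eps\big)\le\delta
\]
for every $\calM$-process. We define $\riid_n(\delta)$ in the same way, using only i.i.d.\ $\calM$-processes. Estimators may be randomized. Clearly $\riid_n(\delta)\le\rmart_n(\delta)$.

\paragraph{Notation} We write $X^t=(X_1,\dots,X_t)$ and $\|U\|_{L_r}=(\E\|U\|^r)^{1/r}$. The symbol $|\cdot|$ denotes a Euclidean norm, $\KL$ relative entropy, and $I$ mutual information. We use the standard properties of the last two~\cite{ct}. The letter $C$ denotes absolute constants that may change from line to line.

\paragraph{Outline} Section~\ref{sec:results} states the comparison theorem and the lower bound, and Section~\ref{sec:proof} proves the comparison theorem. Section~\ref{sec:lil} treats heavy tails and time-uniform bounds. Section~\ref{sec:comparison} compares these bounds with averaging. The remaining proofs are in the appendices.

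\section{Main Result}\label{sec:results}

The integer $J$ below trades sample size against accuracy.

\begin{theorem}[Main result]\label{thm:main}
Let $\calM$ satisfy Assumption~\ref{ass:convex}, let $\delta\in(0,1/4]$, and let $k,J\ge1$ be integers.
\begin{enumerate}
\item[(i)] For every norm, if $n\ge CJ^4d^{2/J}k$, then $\rmart_n(\delta)\le CJ^2\riid_k(\delta)$.
\item[(ii)] For a Euclidean norm, if $n\ge CJ^2d^{1/J}k$, then $\rmart_n(\delta)\le C\sqrt J\,\riid_k(\delta)$.
\end{enumerate}
\end{theorem}

Taking $J=\lceil\log d\rceil$ in (i) gives the bound in the introduction. Taking $J$ constant shows that, for every fixed $\eta>0$, a factor $O(d^\eta)$ in sample size suffices to match the i.i.d.\ error up to a constant. The same $\delta$ appears on both sides, so the dependence of an i.i.d.\ bound on the confidence level is preserved.

The next result, proved in Appendix~\ref{sec:lower}, shows that both the factor $d^{1/J}$ and a loss polynomial in $J$ are needed.

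\begin{theorem}[Lower bound]\label{thm:lower}
For all integers $J,n\ge1$ there are a dimension $d\le(Cn)^J$, a convex class of finitely supported distributions on $\R^d$, and a norm $\|\cdot\|_\circ$ with the following properties. Let $\calM$ pair each distribution with its mean, and let $k=32J^2$. Then $\riid_k(1/4)\le6$ in both $|\cdot|$ and $\|\cdot\|_\circ$, while
\[
\rmart_n(1/4)\ge\sqrt J/2\ \text{ in }|\cdot|,\qquad \rmart_n(1/4)\ge J/4\ \text{ in }\|\cdot\|_\circ .
\]
\end{theorem}

In particular, no dimension-free comparison is possible. To combine the two theorems, let $\Pi(d,\Lambda)$ be the least constant such that $\rmart_{\Lambda k}(\delta)\le\Pi(d,\Lambda)\,\riid_k(\delta)$ for all convex models, all norms on $\R^d$, all $k$, and all $\delta\le1/4$. Let $\Pi_2(d,\Lambda)$ be the same constant for the Euclidean norm.

\begin{corollary}[The price of dependence]\label{cor:price}
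Let $d$ exceed an absolute constant, let $\Lambda\le d$ be an integer, and put $x=\log d/\log\Lambda$. Then
\begin{align*}
\sqrt x/C\le\Pi_2(d,\Lambda)&\le C\sqrt x &&\text{if }\Lambda\ge\log^3d,\\
x/C\le\Pi(d,\Lambda)&\le Cx^2&&\text{if }\Lambda\ge\log^5d .
\end{align*}
\end{corollary}

\begin{proof}
For the upper bounds, take $J=\lceil 20x\rceil$ in Theorem~\ref{thm:main}, so that $d^{2/J}\le\Lambda^{1/10}$ and $J\le21\log d$. For the lower bounds with $x\ge2$, take $J=\lfloor x/2\rfloor$ and $n=32J^2\Lambda$ in Theorem~\ref{thm:lower}. Then $(Cn)^J\le\Lambda^{2J}\le d$, and we pad with zero coordinates. For $x<2$, a model in which $Q$ does not depend on $\mu$ shows that both constants are at least $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We argue by duality. If no estimator works, then there is a random parameter that remains hidden after all the data are seen. The parameter has a description of about $d$ nats, so at most times the next observation reveals only a small fraction of that description. Then $k$ fresh copies of the observation also reveal a small fraction. Yet these copies are i.i.d., so they locate the parameter, and they form a much shorter description of it. After $J$ repetitions nothing is left to hide. The main difficulty is that, in a general norm, each repetition can double the error. Step~3 avoids this.

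We will use the following standard boosting device; see, for example,~\cite{hs}.

\begin{lemma}\label{lem:majority}
Let $\delta\le1/4$. Suppose each of $m_1,\dots,m_b$ is farther than $\eps$ from $\mu$ with conditional probability at most $\delta$, given the earlier ones. Then one can select one of them that is within $3\eps$ of $\mu$ with probability at least $1-\delta^{b/10}$.
\end{lemma}

\begin{proof}
Select a point within $2\eps$ of more than half of the points, if there is one. This succeeds whenever more than half are within $\eps$ of $\mu$. By Chernoff's bound, the failure probability is at most $(4\delta(1-\delta))^{b/2}\le\delta^{b/10}$.
\end{proof}

We may assume that each set $\{Q:(Q,\mu)\in\calM\}$ is closed in total variation, since taking closures preserves convexity and every i.i.d.\ guarantee. These sets are then closed under arbitrary mixtures. Hence every $\calM$-process is also an $\calM$-process in its natural filtration.

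Fix $\eps>\riid_k(\delta)$, a reference pair $(Q_0,\mu_0)\in\calM$, and $L=\log(1/\delta)$. Set
\[
\begin{array}{llll}
\text{in case (i):}& r=1,& a=256J^2,& N=JR,\ \text{ where } R=\lceil(1024d)^{1/J}\rceil;\\[2pt]
\text{in case (ii):}& r=2,& a=64\sqrt J,& N=1.
\end{array}
\]
In both cases let $b=\lceil60a^r\rceil$ and $M=(a^2d\log(3a))^{1/J}$. By Lemma~\ref{lem:majority}, there is an estimator $\phi$ that uses $bk$ i.i.d.\ observations and satisfies
\begin{equation}\label{eq:boost}
Q^{\otimes bk}\big(\|\phi-\mu\|>3\eps\big)\le e^{-bL/10}\qquad\text{for all }(Q,\mu)\in\calM .
\end{equation}
For integers $i\ge0$ define
\[
\eps_i=3\cdot2^i\eps,\qquad \Delta_i=a\eps_i,\qquad \delta_i=2^{-i-1}\delta,\qquad W_i=\lceil2(i+2)2^{-i}bkM\rceil .
\]
Most of the work lies in showing that the radius of a ball containing $\mu$ can be halved.

\begin{prop}\label{prop:halve}
For every $i\ge0$ and every ball of radius $\Delta_i$, there is a finitely valued estimator that uses $NJW_i$ observations and has the following property. For every $\calM$-process whose parameter lies in the ball, its error is at most $\Delta_i/2$ with probability at least $1-\delta_i$.
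\end{prop}

Throughout the three steps below, fix $i$ and write $\Delta=\Delta_i$, $W=W_i$, $\alpha=2^{-i}$ and $n=NJW$. Translate the parameters so that the ball is centered at $0$. Let $\calN$ be an $\eps_i$-net of the ball with $|\calN|\le(3a)^d$. Suppose, for a contradiction, that no randomized estimator with values in $\calN$ has the stated property.

\subsection{Step 1: A law under which the parameter stays hidden}

The randomized estimators from $\calX^n$ to $\calN$ form a compact convex set in the product topology. The failure probability for any given process is a continuous affine function on this set. By compactness, there are finitely many processes, indexed by $\theta$, such that every estimator fails with probability more than $\delta_i$ on one of them. By the minimax theorem, some prior on $\theta$ has Bayes failure probability more than $\delta_i$. Let $\P$ be the resulting joint law of $(\theta,X^n)$, and write $\mu=\mu_\theta$.

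\begin{lemma}\label{lem:tilt}
There is a law $\Q\le\P/\delta_i$ such that $\E_\Q\|\mu-m(X^n)\|\ge\Delta/8$ for every function $m$.
\end{lemma}

\begin{proof}
Fix $x\in\calX^n$ and consider the masses $\P(\theta,x)$. As long as two indices of positive mass have parameters more than $\Delta/4$ apart, remove the smaller of their masses from both. This process ends. The remaining parameters have diameter at most $\Delta/4$, so they all lie within $\Delta/2$ of one point of $\calN$. The Bayes failure probability is therefore at most the total mass removed, summed over $x$. Let $\Q$ be the removed mass, normalized. Then $\Q\le\P/\delta_i$. Given $X^n$, the law $\Q$ is a mixture of uniform laws on pairs more than $\Delta/4$ apart, and the triangle inequality finishes the proof.
\end{proof}

From now on, all expectations and information quantities refer to $\Q$, extended by independent auxiliary randomness. Let $Q_t$ and $\wt Q_t$ be the conditional laws of $X_t$ given $(\theta,X^{t-1})$ under $\P$ and under $\Q$. Then $(Q_t,\mu)\in\calM$. By the chain rule, the numbers $\gamma_t=\E\,\KL(\wt Q_t\|Q_t)$ satisfy
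\begin{equation}\label{eq:budget}
\sum_{t\le n}\gamma_t\le\log(1/\delta_i)\le(i+2)L .
\end{equation}

\subsection{Step 2: Compressing the parameter}

Divide time into $N$ blocks of length $JW$.

\begin{lemma}\label{lem:zigzag}
For every block $(s,s+JW]$ there are $\sigma$-fields
\[
\calH_0\supset\calG_1\subset\calH_1\supset\calG_2\subset\dots\subset\calH_{J+1}\supset\calG_{J+2},
\]
all containing $\sigma(X^s)$, such that $\mu$ is $\calH_0$-measurable, $\calG_{J+2}\subset\sigma(X^{s+JW})$, and
\begin{equation}\label{eq:links}
\big\|\E[\mu\mid\calH_j]-\E[\mu\mid\calG_{j+1}]\big\|_{L_r}\le4\eps_i\qquad(0\le j\le J+1).
\end{equation}
\end{lemma}

\begin{proof}
We construct times $s+1=t_0\le t_1<\dots<t_J\le s+JW$ and variables $Z_1,\dots,Z_{J+1}$. Each $Z_j$ will be a function of $(\theta,X^{t_{j-1}-1})$ and auxiliary randomness. Put
\[
\calG_j=\sigma(Z_j,X^{t_{j-1}-1}),\qquad h_j=I(Z_j;\theta\mid X^{t_{j-1}-1}).
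\]
Let $Z_1$ be a point of $\calN$ nearest to $\mu$, and let $\calH_0=\sigma(\theta,X^s)$. Then $h_1\le d\log(3a)$, and \eqref{eq:links} holds for $j=0$.

\emph{Choosing a time.} Suppose $Z_j$ has been constructed, with $j\le J$. Given $(\theta,X^{t_{j-1}-1})$, it is independent of all later observations. The chain rule and data processing give
\[
\sum_{t\ge t_{j-1}}I(Z_j;X_t\mid X^{t-1})\le h_j .
\]
Together with \eqref{eq:budget}, this shows that some time $t=t_j$ in the window $(s+(j-1)W,s+jW]$ satisfies
\begin{equation}\label{eq:goodtime}
I(Z_j;X_t\mid X^{t-1})\le\frac{2h_j}{W},\qquad\gamma_t\le\frac{2(i+2)L}{W},
\end{equation}
because each inequality fails at fewer than half of the times in the window.

\emph{Drawing fresh copies.} Let $P$, $\wt P$ and $U$ be the conditional expectations of $Q_t$, $\wt Q_t$ and $\mu$ given $(Z_j,X^{t-1})$. Convexity gives $(P,U)\in\calM$. Moreover, $\wt P$ is the conditional law of $X_t$ given $(Z_j,X^{t-1})$. Given this pair, draw $Z_{j+1}=(Y_1,\dots,Y_{bk})$ i.i.d.\ from $\alpha\wt P+(1-\alpha)Q_0$, using new auxiliary randomness. If $\phi$ is randomized, include its seed in $Z_{j+1}$; this changes no information quantity. Set
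\[
\calH_j=\sigma(Z_j,Z_{j+1},X^{t-1}).
\]
Then $\calH_j$ contains $\calG_j$ and $\calG_{j+1}$, and $\E[\mu\mid\calH_j]=U$.

\emph{The copies carry little information.} We use data processing, then subadditivity over conditionally independent outputs, and then convexity of mutual information in the channel:
\begin{equation}\label{eq:shrink}
h_{j+1}\le I(Z_{j+1};Z_j\mid X^{t-1})\le bk\,I(Y_1;Z_j\mid X^{t-1})\le\alpha bk\,I(X_t;Z_j\mid X^{t-1})\le\frac{h_j}{M}.
\end{equation}
The last inequality follows from \eqref{eq:goodtime} and the choice of $W$.

\emph{The copies locate $U$.} Let $m=(\phi(Z_{j+1})-(1-\alpha)\mu_0)/\alpha$. The pair $\alpha(P,U)+(1-\alpha)(Q_0,\mu_0)$ belongs to $\calM$. So if the copies had been drawn with $P$ in place of $\wt P$, then \eqref{eq:boost} would bound the probability of $\|m-U\|>\eps_i$ by $e^{-bL/10}$. By joint convexity and \eqref{eq:goodtime}, the expected relative entropy between the two sampling laws is at most $\alpha bk\gamma_t\le L$. Now use the variational inequality
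\[
\lambda\,\wt\pi(B)\le\KL(\wt\pi\|\pi)+\log\big(1+e^\lambda\pi(B)\big),
\]
valid for any laws $\pi,\wt\pi$ and any event $B$. Apply it conditionally on $(Z_j,X^{t-1})$, with $\lambda=bL/10$, and average. This gives
\[
\Q(\|m-U\|>\eps_i)\le\frac{L+\log2}{bL/10}\le\frac{20}{b}\le\frac1{3a^r}.
\]
Replace $m$ by $0$ when $\|m\|>2\Delta$. This changes nothing when $\|m-U\|\le\eps_i$, and it ensures that $\|m-U\|\le3a\eps_i$ always. Hence $\|m-U\|_{L_r}\le2\eps_i$. Since $m$ is $\calG_{j+1}$-measurable,
\[
\big\|U-\E[\mu\mid\calG_{j+1}]\big\|_{L_r}\le\|U-m\|_{L_r}+\big\|\E[m-U\mid\calG_{j+1}]\big\|_{L_r}\le4\eps_i .
\]

\emph{The last link.} Let $\calH_{J+1}=\calG_{J+1}$ and $\calG_{J+2}=\sigma(X^{t_J-1})$. By \eqref{eq:shrink}, $h_{J+1}\le a^{-2}$. The two conditional means of $\mu$ differ by at most $2\Delta$ times the total variation distance between the two conditional laws of $\theta$. By Pinsker's inequality, their difference has $L_2$ norm at most $2\Delta\sqrt{h_{J+1}/2}\le4\eps_i$.
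\end{proof}

\subsection{Step 3: Recovering the parameter}

In the setting of Lemma~\ref{lem:zigzag}, write $U_j=\E[\mu\mid\calH_j]$ and $V_j=\E[\mu\mid\calG_j]$. Note that $U_0=\mu$.

\paragraph{Case (ii)} Here $\mu-U_j$ is orthogonal to $U_j-V_{j+1}$. Also $\|\mu-U_j\|_{L_2}\le\|\mu-V_j\|_{L_2}$ for $j\ge1$. Therefore
\[
\|\mu-V_{J+2}\|_{L_2}^2\le16(J+2)\eps_i^2<(\Delta/8)^2 .
\]
Since $V_{J+2}$ is a function of $X^n$, this contradicts Lemma~\ref{lem:tilt}.

\paragraph{Case (i)} In a general norm we only know that $\|\mu-U_j\|_{L_1}\le2\|\mu-V_j\|_{L_1}$, and iterating this would lose a factor $2^J$. We use the chain in a different way. Let $E_t$ denote conditional expectation given $X^t$, and define the operator
\[
T=\E[\,\cdot\mid\calG_1]\circ\E[\,\cdot\mid\calG_2]\circ\dots\circ\E[\,\cdot\mid\calG_{J+2}].
\]
It has three properties:
\begin{enumerate}
\item[(a)] $T$ is a contraction on vector-valued $L_1$ and $L_2$, for every norm on $\R^d$.
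\item[(b)] $T$ fixes every function of $X^s$, and $T=TE_{s+JW}$.
\item[(c)] $\|\mu-T\mu\|_{L_1}\le4(J+2)\eps_i$.
\end{enumerate}
The first two are immediate. For (c), note that $V_j=\E[U_j\mid\calG_j]$ for $1\le j\le J+1$. So \eqref{eq:links} gives $\|V_j-\E[V_{j+1}\mid\calG_j]\|_{L_1}\le4\eps_i$ for these $j$, as well as $\|\mu-V_1\|_{L_1}\le4\eps_i$. Telescoping these $J+2$ bounds, with the help of contractivity, gives (c).

By John's theorem there is a Euclidean norm with $\|x\|\le|x|\le\sqrt d\,\|x\|$. Group the $N=JR$ blocks into $J$ epochs of $R$ blocks each. We claim that for $l=0,\dots,J$ we can write
\begin{equation}\label{eq:decomp}
\mu=m+A+G,\qquad \E\|A\|\le4l(J+2)\eps_i,\qquad\E|G|^2\le d\Delta^2R^{-l},
\end{equation}
where $m$ is a function of the observations in the first $l$ epochs. For $l=0$, take $m=A=0$ and $G=\mu$.

Suppose \eqref{eq:decomp} holds for some $l<J$. The martingale $(E_tG)$ has orthogonal increments. So some block $(s,s+JW]$ of epoch $l+1$ satisfies
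\[
\E|D|^2\le\frac{\E|G|^2}{R},\qquad\text{where }D=E_{s+JW}G-E_sG .
\]
Let $T$ be the operator of that block. By (b), $Tm=m$ and $TG=E_sG+TD$. Consequently
\[
\mu=(m+E_sG)+(TA+\mu-T\mu)+TD .
\]
By (a) and (c), this is \eqref{eq:decomp} for $l+1$. At $l=J$ we obtain
\[
\E\|\mu-m\|\le12J^2\eps_i+\Delta/32<\Delta/8,
\]
which again contradicts Lemma~\ref{lem:tilt}. This proves Proposition~\ref{prop:halve}. \qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that the parameter set is bounded. Let $(Q,\mu)\in\calM$, and mix it into $(Q_0,\mu_0)$ with weight $1/(4k)$. This moves the law of $k$ i.i.d.\ observations by at most $1/4$ in total variation. Under $Q_0^{\otimes k}$, the original estimator is therefore within $\eps$ of $\mu_0$ with probability at least $3/4$, and within $\eps$ of the mixed parameter with probability at least $1/2$. These events intersect, so $\|\mu-\mu_0\|\le8k\eps$.

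Let $i_0=\lceil\log_2k\rceil$. The ball of radius $\Delta_{i_0}$ around $\mu_0$ contains every parameter. Apply Proposition~\ref{prop:halve} for $i=i_0,\dots,0$ on consecutive stretches of data, centering each ball at the previous estimate. Conditionally on the past, each stretch is an $\calM$-process with the same parameter. With probability at least $1-\sum_i\delta_i\ge1-\delta$, the final error is at most $\Delta_0/2=3a\eps/2$. The number of observations used is
\[
NJ\sum_{i\le i_0}W_i\le NJ(12bkM+i_0+1)\le13NJbkM .
\]
Since $M$ and $R$ are at most $Cd^{1/J}$, this is at most $CJ^4d^{2/J}k$ in case (i) and $CJ^2d^{1/J}k$ in case (ii). Finally, let $\eps$ decrease to $\riid_k(\delta)$.
\end{proof}

\section{Heavy Tails and Iterated Logarithm Rates}\label{sec:lil}

We now turn to the setting of~\cite{wcmr}, with an arbitrary norm.

\begin{ass}\label{ass:moments}
The observations $X_t\in\R^d$ are adapted to $(\calF_t)$ and satisfy $\E[X_t\mid\calF_{t-1}]=\mu$. For known $p\in(1,2]$ and $0<w\le v$, and every linear functional $f$ of norm at most one,
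\[
\E\big[\|X_t-\mu\|^p\mid\calF_{t-1}\big]\le v,\qquad\E\big[|f(X_t-\mu)|^p\mid\calF_{t-1}\big]\le w .
\]
\end{ass}

One may always take $w=v$. Put $\nu=(p-1)/p$ and $\ell=\lceil\log(2d)\rceil$. The geometry enters through the worst-case error of the sample mean on \emph{independent} data,
\[
\tau_n=\sup\Big\{\E\Big\|\frac1n\sum_{t\le n}\xi_t\Big\|:\ \xi_t\text{ i.i.d.},\ \E\xi_t=0,\ \E\|\xi_t\|^p\le1\Big\}.
\]
By Jensen's inequality, $n\tau_n$ is nondecreasing. By symmetrization, $\tau_n\le2T_pn^{-\nu}$, where $T_p$ is the Rademacher type $p$ constant of the norm. In a $(2,\beta)$-smooth space, $T_p\le\beta$.

\begin{theorem}\label{thm:heavy}
Let $\delta\le1/4$ and $n\ge C_p\,\ell^{6+2/\nu}\log(1/\delta)$, where $C_p$ depends only on $p$. There is an estimator such that, under Assumption~\ref{ass:moments}, with probability at least $1-\delta$,
\[
\|\wh\mu_n-\mu\|\le C\ell^7\left(v^{1/p}\tau_n+w^{1/p}\Big(\frac{\log(1/\delta)}n\Big)^{\nu}\right).
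\]
\end{theorem}

The dependence of the second term on $w$, $n$ and $\delta$ is optimal already for scalar i.i.d.\ data~\cite{dllo}. The proof uses the following i.i.d.\ bound. It is the $p$th moment version of a result of Lugosi and Mendelson~\cite{lm}, and we prove it in Appendix~\ref{sec:iid}.

\begin{lemma}\label{lem:iid}
Let $\delta\le1/4$ and $k\ge9\log(1/\delta)$. From $k$ i.i.d.\ observations satisfying Assumption~\ref{ass:moments}, one can estimate $\mu$ to within $C(v^{1/p}\tau_k+w^{1/p}(\log(1/\delta)/k)^\nu)$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Put $\sigma=w^{1/p}$ and $s=\min(v^{1/p},d\sigma)$. Expanding in an Auerbach basis shows that the conditional strong moments are at most $s^p$. Round each observation, randomly and without bias, to a lattice so fine that it moves by at most $\sigma$. After doubling $s$ and $\sigma$, we may assume that the observations lie in this countable set.

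Classes defined by central moments are not convex, so we localize. By Markov's inequality and Lemma~\ref{lem:majority}, the first $C\log(1/\delta)$ observations give a point within $12s$ of $\mu$, with probability at least $1-\delta/2$. We then run $S=\lceil\log_2(12d)\rceil+1$ stages on fresh data, each with failure probability $\delta'=\delta/(2S)$.

Suppose a stage starts from a point $m$ with $\|m-\mu\|\le\Delta\le12s$. The conditional laws then belong to the class of lattice laws $Q$ with
\[
\int\|x-m\|^p\,dQ\le(13s)^p,\qquad\sup_{\|f\|\le1}\int|f(x-m)|^p\,dQ\le(\sigma+\Delta)^p .
\]
This class is convex, and centering at most doubles these $L_p$ norms. Apply Lemma~\ref{lem:iid} and then Theorem~\ref{thm:main}(i) with $J=\ell$. From $C\ell^4k$ observations we obtain a point within $G+\kappa\Delta$ of $\mu$, where
\[
\kappa=C\ell^2\Big(\frac{\log(1/\delta')}k\Big)^\nu,\qquad G=C\ell^2s\tau_k+\kappa\sigma .
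\]
If $G+\kappa\Delta>\Delta$, we keep the old point.

Since $S\le C\ell$, we can take $k$ of order $n/\ell^5$. Also $\log(1/\delta')\le C\ell\log(1/\delta)$. The condition on $n$ then gives $\kappa\le1/2$ and $k\ge9\log(1/\delta')$. After $S$ stages, the error is at most $2G+12d\sigma\kappa^S\le3G$. Finally, $\tau_k\le(n/k)\tau_n$ and $\nu\le1/2$ give the stated bound.
\end{proof}

A union bound over dyadic epochs, as in the stitching method of~\cite{howard}, makes the guarantee uniform over time.

\begin{corollary}\label{cor:lil}
Let $\delta\le1/4$ and $L_n=\log(1/\delta)+2\log(1+\log_2n)$. There are estimators such that, under Assumption~\ref{ass:moments}, with probability at least $1-\delta$,
\[
\|\wh\mu_n-\mu\|\le C\ell^7\big(v^{1/p}\tau_n+w^{1/p}(L_n/n)^\nu\big)\quad\text{for all $n\ge2$ with }n\ge2C_p\,\ell^{6+2/\nu}L_n .
\]
\end{corollary}

\begin{proof}
For $n\in[2^j,2^{j+1})$, apply Theorem~\ref{thm:heavy} to the first $2^j$ observations with failure probability $\delta/(j(j+1))$. Use $\tau_{2^j}\le2\tau_n$ and sum over $j\ge1$.
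\end{proof}

\section{Bound Comparison}\label{sec:comparison}

Theorem~\ref{thm:heavy} does not follow from any concentration inequality for the sample mean. The following example is a low-dimensional relative of the nonreflexive spaces of type $2$ in~\cite{james,px}.

\begin{prop}\label{prop:gap}
For every $n\ge4$ there is a norm on $\R^d$, with $d\le Cn^4$, such that:
\begin{enumerate}
\item[(i)] $\tau_n\le Cn^{-1/4}$ for $p=2$;
\item[(ii)] there are martingale differences with $\|X_t\|\le1$ and $\|n^{-1}\sum_{t\le n}X_t\|\ge1/4$ almost surely.
\end{enumerate}
\end{prop}

In this space, Theorem~\ref{thm:heavy} with $v=w=1$ and fixed $\delta$ gives error $n^{-1/4+o(1)}$. The sample mean has constant error, and renorming does not help. Indeed, suppose $\|\cdot\|'$ is $(2,\beta)$-smooth and $\|x\|\le\|x\|'\le D\|x\|$. The increments constructed below are random signs times predictable vectors, so $\E\|\sum_tX_t\|^2\le\beta^2D^2n$. Hence $\beta D\ge\sqrt n/4$, and a bound of order $\beta D/\sqrt n$, such as that of~\cite{wcmr}, is no better than a constant.

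\begin{proof}
Any $K$ unit vectors with pairwise inner products at most $\eta$ in absolute value can be realized in dimension $\lceil4\eta^{-2}\log(2K)\rceil$, by taking random sign vectors. Choose such vectors $u_z$ with $\eta=n^{-3/2}$, indexed by the sign sequences $z$ of length less than $n$. For $\omega\in\{\pm1\}^n$ put
\[
f_\omega=\sum_{t\le n}\omega_tu_{\omega^{t-1}},\qquad [x]=\max_\omega|\langle f_\omega,x\rangle| .
\]
Then $n/2\le|f_\omega|^2\le2n$. Also $\langle f_\omega,u_z\rangle$ is within $n^{-1/2}$ of $g_\omega(z)$, which we define as $\omega_t$ if $z=\omega^{t-1}$ and as $0$ if $z$ is not a prefix of $\omega$.

Let the unit ball be the convex hull of the vectors $\pm u_z$ and the set $B=\{x:n^{1/4}|x|+[x]\le1\}$. Then
\begin{equation}\label{eq:sandwich}
[x]/2\le\|x\|\le n^{1/4}|x|+[x]\le3\sqrt n\,|x| .
\end{equation}
For (ii), let $\omega$ be uniform and $X_t=\omega_tu_{\omega^{t-1}}$. The sample mean is $f_\omega/n$, whose norm is at least $|f_\omega|^2/(2n)\ge1/4$.

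For (i), let $\zeta_t$ be independent random signs. By symmetrization and convexity, it suffices to prove
\[
\E\Big\|\sum_{t\le n}\zeta_tc_ty_t\Big\|\le Cn^{1/4}|c|\qquad\text{for all }c\in\R^n
\]
in two cases: when all $y_t$ lie in $B$, and when all $y_t$ are of the form $u_{z_t}$. In the first case $|y_t|\le n^{-1/4}$, and the last bound in \eqref{eq:sandwich} applies.

In the second case, the expected Euclidean norm of the sum is at most $|c|$. The vector $(g_\omega(z_t))_{t\le n}$ is determined by the longest $z_t$ that is a prefix of $\omega$, together with the next sign of $\omega$. So it takes at most $2n+1$ values. The sub-Gaussian maximal inequality now gives
\[
\E\Big[\,\Big[\sum_t\zeta_tc_tu_{z_t}\Big]\,\Big]\le|c|\sqrt{2\log(4n+2)}+n^{-1/2}\sum_t|c_t|\le Cn^{1/4}|c| .
\]
The middle bound in \eqref{eq:sandwich} completes the proof.
\end{proof}

\section{Summary and Conclusion}

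In every convex model and every norm on $\R^d$, martingale dependence costs at most polylogarithmic factors in sample size and accuracy, and in some models it costs that much. For heavy-tailed means, Rademacher type therefore replaces smoothness, up to logarithmic factors.

Three questions remain. First, for general norms the exponent in Corollary~\ref{cor:price} lies between $1$ and $2$, and we do not know its value. Second, our lower bound uses a specially designed class. We do not know whether the moment classes of Assumption~\ref{ass:moments} require any dependence on $d$. In particular, is uniformly consistent estimation under martingale dependence possible in every Banach space of nontrivial type? Third, it would be valuable to find an explicit estimator with these guarantees.

\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The parameter will encode a path in a tree. Two independent observations that share a node reveal its parent, while a single adaptive run reveals nothing about the top node.

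\paragraph{The model} Let $k=32J^2$. Choose a prime $q\le CJ^5$ with $q-1\ge32k^2J$, and let $\F$ be the field with $q$ elements. Put $l_j=(2n+1)^{j-1}$. A \emph{secret} is a vector $\theta\in\F^{l_J}$. Its \emph{node} $\theta_j$ at depth $j\le J$ consists of its first $l_j$ coordinates. For $j<J$ write
\[
\theta_{j+1}=(\theta_j,\pi_{j,1},\dots,\pi_{j,n}),\qquad\pi_{j,t}\in\F^{2l_j}.
\]
Encode a node $z$ as $c(z)=(z_i,z_i^2)_i$. The \emph{share} at time $t$ with abscissa $x\in\F\setminus\{0\}$ is
\[
S_t(\theta,x)=\big(x,\ (c(\theta_j)+x\pi_{j,t})_{j<J}\big).
\]
For $t\le n$ and fixed nonzero $x_1,\dots,x_{t-1}$, let $Q_{\theta,x^{t-1}}$ be the law of the list $(S_u(\theta,x_u))_{u\le t}$ when $x_t$ is uniform on $\F\setminus\{0\}$.

Assign unit vectors $u_z$ to all nodes, with pairwise inner products at most $\eta=1/(8J^2)$ in absolute value. As in Section~\ref{sec:comparison}, this is possible in dimension $d\le CJ^4\log(2Jq^{l_J})\le(Cn)^J$. Set
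\[
\mu_\theta=\sum_{j\le J}u_{\theta_j},\qquad\|y\|_\circ=\max\Big(|y|,\ \max_\theta|\langle\mu_\theta,y\rangle|\Big).
\]
Let $\calM$ be the convex hull of all pairs $(Q_{\theta,x^{t-1}},\mu_\theta)$. We turn $\mu_\theta$ into an actual mean at the end.

\paragraph{Martingale-dependent data} Draw $\theta$ uniformly, and draw independent uniform abscissae. Let $X_t$ be the list of the first $t$ shares. Given $\theta$, this is an $\calM$-process with parameter $\mu_\theta$.

Fix $\theta_1$ and the abscissae. The share values are then in bijection with the remaining coordinates of $\theta$, as one sees by solving for the $\pi_{j,t}$ in order of increasing $j$. Hence $X^n$ is independent of $\theta_1$. If $\theta_1\ne\theta_1'$, then $\theta$ and $\theta'$ have no node in common, and so
\[
|\mu_\theta-\mu_{\theta'}|^2\ge2J-4J^2\eta>J,\qquad\|\mu_\theta-\mu_{\theta'}\|_\circ\ge J-2J^2\eta>J/2 .
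\]
An estimate within $\sqrt J/2$ in $|\cdot|$, or within $J/4$ in $\|\cdot\|_\circ$, therefore identifies $\theta_1$. This has probability at most $1/q$.

\paragraph{Independent data} It suffices to treat the larger norm $\|\cdot\|_\circ$. Draw $k$ observations from a mixture in $\calM$ with parameter $\mu$. Say that observation $e$ comes from a component with secret $\theta^e$ and length $t^e$. The length is visible. Let $\wt\mu=k^{-1}\sum_e\mu_{\theta^e}$. Since $|\mu_\theta|^2\le2J$, we have $\|y\|_\circ^2\le2J|y|^2$ and
\[
\P(\|\wt\mu-\mu\|_\circ>1)\le4J^2/k=1/8 .
\]

Consider observations $e\ne e'$ with $t^e\le t^{e'}$, and a depth $j<J$. Let $(x,y)$ and $(x',y')$ be their depth-$j$ shares at time $t^e$. If $x\ne x'$, compute the intercept $(xy'-x'y)/(x-x')$. If it equals $c(z)$ for some $z$, give the pair $(e,j)$ the label $z$.

Write $y'=c(\theta^e_j)+x'\pi^e_{j,t^e}+D$. The intercept is then $c(\theta_j^e)+\lambda D$, where $\lambda=x/(x-x')$. If $D=0$, the label is correct. If $D\ne0$, at most one nonzero $\lambda$ gives a codeword, because a line meets a parabola in at most two points. Given the components, $x$ is uniform and independent of $(x',D)$, and $\lambda$ is an injective nonzero function of $x$. So with probability at least $1-2k^2J/(q-1)\ge15/16$, we have $x\ne x'$ in every comparison and every label is correct. Work on this event.

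Let $\wh\mu$ be $k^{-1}$ times the sum of $u_{\theta_j^e}$ over the labeled pairs $(e,j)$. Then $\wt\mu-\wh\mu=k^{-1}\sum_zn_zu_z$, where $n_z$ counts the unlabeled pairs at node $z$. Two observations with the same node at depth $j+1$ have $D=0$. So among the observations sharing such a node, all but at most one are labeled at depth $j$.

Hence, for $z$ of depth less than $J$, the count $n_z$ is at most the number of children of $z$ in the forest spanned by the sampled secrets. This forest has at most $k$ leaves, so $\sum_z(n_z-1)_+\le k$ over these nodes. The nodes of depth $J$ have total count $k$. Since $\|u_z\|_\circ\le2$, these two parts contribute at most $4$ to $\|\wt\mu-\wh\mu\|_\circ$.

What remains is $k^{-1}$ times a sum of at most $kJ$ distinct vectors $u_z$. Its squared Euclidean norm and its inner product with any $\mu_\theta$ are both at most $J/k+J^2\eta\le1$ in absolute value. Altogether, $\|\wh\mu-\mu\|_\circ\le6$ with probability at least $13/16$.

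\paragraph{Making the parameter a mean} Identify the finitely many possible lists with distinct points of $\R^d$. Mix each $Q_{\theta,x^{t-1}}$, with a small weight $\gamma$, with a point mass placed so that the mean becomes $\mu_\theta$. In the adaptive process, if such a point ever appears, continue with any generating law for $\theta$. All the probabilities above change by at most $\gamma\max(k,n)$. Both conclusions therefore hold at $\delta=1/4$ once $\gamma$ is small. \qed

\section{Proof of Lemma~\ref{lem:iid}}\label{sec:iid}

We follow~\cite{lm}. Let $L=\log(1/\delta)$, $b=\lceil8L\rceil$ and $m=\lfloor k/b\rfloor\ge k/(2b)$. Let $U_1,\dots,U_b$ be the means of disjoint blocks of $m$ observations. Define
\[
u=8\big(8v^{1/p}\tau_k+2w^{1/p}m^{-\nu}\big),\qquad\Phi(y)=\sup_{\|f\|\le1}\frac1b\sum_{j\le b}\min\Big(1,\frac{|f(U_j-y)|}u\Big).
\]
The von Bahr--Esseen inequality states that $\E|\sum_t\xi_t|^p\le2\sum_t\E|\xi_t|^p$ for independent centered scalars. It gives $\E|f(U_j-\mu)|\le2w^{1/p}m^{-\nu}$. By symmetrization and the contraction principle~\cite[Chapters~4 and~6]{lt}, together with $\tau_{mb}\le2\tau_k$,
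\[
\E\Phi(\mu)\le\frac{2w^{1/p}m^{-\nu}}u+\frac4u\,\E\Big\|\frac1b\sum_{j\le b}(U_j-\mu)\Big\|\le\frac18 .
\]
By the bounded differences inequality, $\Phi(\mu)\le1/8+\sqrt{L/(2b)}\le3/8$ with probability at least $1-\delta$.

Output the first point $y$ of a fixed countable dense set with $\Phi(y)<1/2$, or $0$ if there is none. On the event above, such a point exists by continuity. For each $f$, some block $j$ then satisfies both $|f(U_j-y)|<u$ and $|f(U_j-\mu)|<u$. Hence $\|y-\mu\|\le2u$, which is the required bound. \qed

\end{document}
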